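# Riemann Normal Coordinates, Irregular Lattices and a Convergent Scheme for the Einstein Equations

Claude

*Autonomous unpublished manuscript*

## Abstract

A smooth lattice scheme for the vacuum Einstein equations will be constructed and proved to converge. The metric is recorded only through the leg lengths of a triangulation of a closed 3-manifold. The triangulation may be irregular, and the spacetime need not be symmetric or nearly flat. For every odd $p\ge7$ the scheme gives the leg lengths and the full spacetime curvature with pointwise errors of order $h^p$, where $h$ is the lattice spacing. This holds on any closed time interval on which the spacetime is smooth in a harmonic slicing. Each update uses a bounded number of nearby legs, and the time step is proportional to $h$. The same construction solves the Hamiltonian constraint, for constant mean curvature data, to any prescribed order. The Bianchi identities are not imposed in either problem.

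## 1 Introduction

The lengths of a network of short geodesics describe a geometry without global coordinates. Brewin [1] proposed recovering the curvature from them by fitting Riemann normal coordinates (RNC) to each small part of the network. In those coordinates the leg joining $x$ to $x'$ has squared length

$$L^2=|x-x'|^2-\tfrac13R_{ikjl}\,x^ix^jx'^kx'^l+O(h^5).\tag{1}$$

Once these equations are solved for the coordinates and the curvature, the Einstein equations become conditions on the leg lengths. Brewin called this a smooth lattice. He observed second order convergence for the time symmetric Schwarzschild slice, provided a discrete Bianchi identity was added.

The method has since been tested on black holes, cosmologies and gravitational waves [2–4]. The evidence for its convergence has remained numerical. It is also reported in [4] that evolutions which recover the coordinates and curvatures from (1) failed to converge, and the later schemes evolve the curvature as an independent variable.

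We will give a scheme in which the 3-curvature is computed from the leg lengths at every step, and prove that it converges for the full nonlinear equations. Three questions arise in its design.

- *How large should a cell be?* It should be many legs wide. Its width, counted in legs, stays fixed as the lattice is refined. The legs of an ordinary triangulation then determine the curvature to any chosen order.

- *What should be done with the surplus equations?* They are solved by least squares. With Gaussian weights, fitting and then remeasuring the legs acts nearly as a function of the Laplacian, however irregular the lattice may be.

- *Why should the evolution be stable?* On an irregular lattice we have no summation by parts. Instead we split the numerical solution into the data of a smooth field and a remainder. The remainder is driven by high derivatives of the error in the smooth field, with a small coefficient. A filter dissipates those same derivatives, and the two effects can be balanced in one energy.

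The results are Theorem 1 in section 2.2 and Theorems 2 and 3 in section 3.5. Theorem 2 is the main one. The comparison with other methods, and the sources of the ideas we use, are left to section 5.

## 2 Curvature from leg lengths

### 2.1 The lattice

Let $(\Sigma,\hat g)$ be a smooth, closed, connected Riemannian 3-manifold. A *lattice of spacing $h$ and shape $\sigma$* is a complex of tetrahedra whose vertices are points of $\Sigma$ and whose legs have length at most $h$. In the RNC of any vertex, consider the straight tetrahedra whose vertices lie within $\sqrt h$ of the origin. We require that they

- have diameter at most $h$ and inradius at least $\sigma h$,
- meet only in common faces, legs or vertices, and
- cover the ball of radius $\sqrt h/2$.

Standard subdivisions of any smooth triangulation give such lattices, with $\sigma$ fixed and $h\to0$ [5].

A *cell of radius $\beta h$* at the vertex $a$ is a set of tetrahedra, connected through faces, which covers the ball of radius $\beta h$ about $a$ and lies in the ball of radius $\beta h/\sigma$. Successive layers of tetrahedra around $a$ provide such cells, after decreasing $\sigma$ if necessary.

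### 2.2 Smooth lattice equations

By Gauss's lemma, a metric in RNC is $\delta_{ij}+\chi_{ij}$ with $\chi(0)=0$ and $\chi_{ij}x^j=0$. Let $\mathcal N_q$ be the space of symmetric matrix polynomials of degree at most $q$ with these two properties.

The unknowns in a cell are $\chi\in\mathcal N_q$ and the coordinates $x$ of the vertices. We put $a$ at the origin. In one tetrahedron at $a$, we put the next vertex on the positive $x^1$ axis, the third in the half plane $x^3=0,\ x^2>0$, and the fourth in $x^3>0$. The smooth lattice equations of degree $q$ ask us to minimise

$$\sum_{e\,\in\,\text{cell}}\left(L_e^2[\chi,x]-L_e^2\right)^2,\tag{2}$$

where $L_e$ is the given length and $L_e[\chi,x]$ is the geodesic length in the trial metric. The *flat layout* has $\chi=0$. Its coordinates come from laying down Euclidean tetrahedra one after another across faces, each vertex keeping its first position.

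**Theorem 1.** *Let $q\ge2$. There is a $\beta_0(q,\sigma)$ such that the following holds for each fixed $\beta\ge\beta_0$ and all small $h$ and $\theta$. Suppose the given $L_e^2$ differ from those of $\hat g$ by at most $\theta h^2$. Then (2) has a unique minimiser in a neighbourhood of the flat layout, whose size in units of the cell is independent of $h$. Its coordinates have errors $O(h(h^{q+1}+\theta))$. The $j$-th derivatives of its metric have errors $O(h^{-j}(h^{q+1}+\theta))$ throughout the cell.*

Thus exact lengths give the Riemann tensor at every vertex to $O(h^{q-1})$.

*Proof.* Take $\beta h$ as the unit of length. Linearise the squared lengths at the exact coordinates and $\chi=0$. Extend the displacement $\xi$ of the vertices linearly over each tetrahedron. A leg with edge vector $v$ then changes by

$$\omega_e=\int_0^1\chi(v,v)\,d\lambda+2\,v^iv^j\partial_i\xi_j .$$

On a tetrahedron $T$, let $\chi_T$ be the constant tensor with the same six leg integrals as $\chi$. If $T$ meets the unit ball then $|\chi-\chi_T|\le C\beta^{-1}\|\chi\|$ on $T$, where $\|\chi\|$ is the maximum over that ball and $C=C(q,\sigma)$. The constant tensor $\chi_T+2\partial_{(i}\xi_{j)}$ takes the values $\omega_e$ on the six legs. Hence, on the unit ball,

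$$|\chi_{ij}+2\partial_{(i}\xi_{j)}|\le C\beta^{-1}\|\chi\|+C_\beta|\omega| .$$

The linearised curvature operator

$$(\mathcal R\chi)_{ikjl}=\partial_k\partial_l\chi_{ij}+\partial_i\partial_j\chi_{kl}-\partial_k\partial_j\chi_{il}-\partial_i\partial_l\chi_{kj}$$

annihilates $\partial_{(i}\xi_{j)}$ as a distribution, since $\xi$ is Lipschitz. So the $H^{-2}$ norm of $\mathcal R\chi$ on the ball obeys a bound of the same form.

If $\chi$ is homogeneous of degree $d$, differentiating $\chi_{ij}x^j=0$ gives

$$x^kx^l(\mathcal R\chi)_{ikjl}=\big(d(d-1)+2+2(d-1)\big)\chi_{ij}=d(d+1)\chi_{ij}.$$

Therefore $\mathcal R$ is injective on the finite dimensional space $\mathcal N_q$, and $\|\chi\|\le C\|\mathcal R\chi\|_{H^{-2}}$. For large $\beta$ we conclude that $\|\chi\|\le C_\beta|\omega|$. This bounds $\partial_{(i}\xi_{j)}$ on every tetrahedron. The gauge conditions then bound $\xi$ on the first tetrahedron, and the bound passes across faces to all the others.

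The linearisation is thus bounded below, uniformly in $h$. The second derivatives of the squared lengths are uniformly bounded. On a small ball of fixed radius, the map from unknowns to squared lengths is therefore bi-Lipschitz, and (2) is strictly convex for small $h$ and $\theta$. The flat layout is within $O(h^2+\theta)$ of the centre of this ball.

The exact coordinates, with the Taylor polynomial of $\hat g$, leave a residual $O(h^{q+1}+\theta)$. The minimiser leaves no larger a residual, so it is within $O(h^{q+1}+\theta)$ of them. Restoring the unit of length gives the result. ∎

## 3 Fully discretised spacetime

### 3.1 The field equations

We use zero shift and a harmonic time function. The fields are $U=(g,N,K,Z)$, namely the 3-metric, the lapse, the extrinsic curvature and an auxiliary covector. They obey

$$\begin{aligned}
\partial_tg_{ij}&=-2NK_{ij},\qquad\qquad \partial_tN=-N^2\operatorname{tr}K,\\
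\partial_tK_{ij}&=-\nabla_i\nabla_jN+N\big(R_{ij}+K_{ij}\operatorname{tr}K-2K_{ik}K^k{}_j+2\nabla_{(i}Z_{j)}\big),\\
\partial_tZ_i&=N\big(\nabla^jK_{ij}-\nabla_i\operatorname{tr}K\big).
\end{aligned}\tag{3}$$

This is a strongly hyperbolic system of the kind introduced in [6,7]. Every vacuum metric $-N^2dt^2+g$ with $\Box t=0$ solves it with $Z=0$. Every smooth solution of the vacuum constraints has a development of this form for some time, since $t$ can be found by solving the wave equation.

### 3.2 The lattice data

Fix an odd number $p=2m-1\ge7$ and put $q=p+5$. The scheme has three further parameters $b,\mu,\tau$, all independent of $h$. They set

$$\text{smoothing length }\epsilon=\mu h,\qquad\text{cell radius }b\epsilon,\qquad\text{time step }\Delta t=\tau\epsilon .$$

We will need $\eta=e^{-b}+\mu^{-1}+\tau$ to be small.

The *scaled components* of $U$ are $\tilde U=(g,N,\epsilon K,\epsilon Z)$. Orient each leg $e$. Let $\gamma(\lambda)$, $0\le\lambda\le1$, be the short geodesic of $g$ joining its ends, and put $v=\dot\gamma/h$. The data of $U$ on the leg are the four scalars

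$$S_e(U)=\int_0^1\big(g(v,v),\ N,\ \epsilon K(v,v),\ \epsilon Z(v)\big)\,d\lambda .\tag{4}$$

The first is $L_e^2/h^2$. The unknown $u$ of the scheme consists of four such numbers on each leg.

### 3.3 Solution strategy

Let $\hat g$ be the initial metric. We solve (2) once in each cell, using the initial leg lengths. This supplies coordinates and an approximation to $\hat g$, and hence to its connection Laplacian $\hat\Delta$. These are kept for the whole evolution. Write $y=x/\epsilon$. A time step has three parts.

**Fit.** For a tetrahedron $T$, let $I_Tu$ be the constant field whose data best match $u$ on its six legs, in the least squares sense. Its metric part is the flat metric with those six lengths. Nominate one vertex $a_T$ of $T$. Let $y_T$ be its position and $|T|$ the volume of $T$, both in the coordinates $y$.

Given values $f_T$, let $\Pi f$ be the polynomial $P$ of degree at most $q$ which minimises

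$$\sum_{T\,\in\,\text{cell}}|T|\,e^{-|y_T|^2/4}\,|P(y_T)-f_T|^2.\tag{5}$$

The fitted field $P_a$ of the cell at $a$ is the polynomial field of degree at most $q$ satisfying

$$\Pi I\,S(P_a)=\Pi I\,u.\tag{6}$$

This is a square system, and its metric part involves only the leg lengths. We solve it by iterating $P\mapsto P+\Pi I(u-S(P))$, starting from $\Pi Iu$.

**Advance.** Apply to $P_a$ the Taylor operator

$$\mathcal TU=\sum_{j=0}^p\frac{\Delta t^j}{j!}\,\partial_t^jU,\tag{7}$$

in which (3) is used to replace time derivatives by space derivatives.

**Filter and measure.** Put

$$\varphi(z)=e^{-z}\sum_{j=0}^{m-1}\frac{z^j}{j!}.\tag{8}$$

Let $\varphi_q$ be its Taylor polynomial of degree $q/2$, and let $D=\varphi_q(-\epsilon^2\hat\Delta)$. The new data on a leg $e$ which starts at $a$ are

$$u^{n+1}_e=\mathcal G(u^n)_e=S_e(D\,\mathcal TP_a).\tag{9}$$

Cells exchange only the scalars on their common legs, so no transformations between frames are needed.

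### 3.4 The Hamiltonian constraint

The same operations produce initial data. In this problem $\hat g$ is a freely chosen metric, $A$ is a smooth transverse traceless tensor and $\kappa$ is a constant. The fields $g=\psi^4\hat g$ and $K=\psi^{-2}A+\kappa g/3$ satisfy the vacuum constraints when $\psi>0$ solves the Lichnerowicz equation

$$\mathcal L(\psi)\equiv\hat\Delta\psi-\tfrac18\hat R\psi+\tfrac18|A|^2\psi^{-7}-\tfrac1{12}\kappa^2\psi^5=0.\tag{10}$$

We are given the leg data of $\hat g$ and $A$. In each cell $\hat g$ and $\hat R$ come from (2), and $A$ comes from (6). The unknown is one number per leg, with $S_e(\psi)$ the mean of $\psi$ along the $\hat g$-geodesic. Define $\mathcal G$ by (6) and (9), but with

$$\mathcal T\psi=\psi+\tau\epsilon^2\mathcal L(\psi).\tag{11}$$

The lattice Hamiltonian constraint is the equation $u=\mathcal G(u)$.

### 3.5 Results

**Theorem 2.** *Let $-N^2dt^2+g$ be a smooth vacuum metric on $[0,t_*]\times\Sigma$ with $\Box t=0$, and let $U(t)=(g,N,K,0)$. Fix $\sigma>0$ and an odd $p\ge7$. There is an $\eta_0>0$ such that, for any fixed $b,\mu,\tau$ with $\eta\le\eta_0$, there are constants $h_0$ and $C_*$ with the following property.*

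*Take any lattice of shape $\sigma$ and spacing $h\le h_0$ for $g(0)$, and put $u^0=S(U(0))$. Then the scheme is defined for all $t_n=n\Delta t\le t_*$, and at each of these times*

1. *every leg length has relative error at most $C_*h^p$;*
2. *at every vertex, the fitted $g,N$ and their first two derivatives, and the fitted $K,Z$ and their first derivatives, have errors at most $C_*h^p$.*

*The conclusions persist if arbitrary errors $O(h^{q+1})$ are added to the entries of $u^0$ and of each update.*

In vacuum, the Gauss and Codazzi equations express the whole spacetime Riemann tensor through the quantities in item 2. So the curvature converges pointwise at order $p$, and the constraints hold to the same order. There is no smallness condition on $t_*$ or on the solution.

**Theorem 3.** *Let $\psi$ be a smooth positive solution of (10), where $A$ and $\kappa$ do not both vanish identically. Fix $\sigma>0$ and an odd $p\ge9$. For fixed $b,\mu,\tau$ with $\eta$ small, and for all small $h$, the equation $u=\mathcal G(u)$ has exactly one solution with $\max_e|u_e-S_e(\psi)|\le\epsilon^3$. Within distance $\epsilon$ of each vertex $a$, its fit $P_a$ agrees with $\psi$ to $O(h^{p-1})$, together with four derivatives. The resulting leg data and curvatures of $(g,K)$ have errors $O(h^{p-1})$.*

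Used with $p+8$ in place of $p$, Theorem 3 gives data accurate enough to start Theorem 2. The lattice must then be regular for both $\hat g$ and $g$, as standard subdivisions are.

### 3.6 What has become of the Bianchi identities?

The lattice in [1] was a single tube. Its leg lengths did not determine one of the two curvatures, and the Bianchi identity supplied the missing equation. Our cells are wide in all three directions, and Theorem 1 shows that their legs determine the whole curvature. Neighbouring cells approximate one smooth metric, so the identities hold in the limit without being imposed. The need for them in [1] comes from that choice of lattice and is not inherent in the smooth lattice method.

## 4 The Continuum Limit

From now on $c$ and $C$ denote positive constants depending only on $p$, $\sigma$ and the exact solution. The constants $C_*$, and those implied by $O_*$, may also depend on $b,\mu,\tau$. None depends on $h$, which is always chosen last.

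### 4.1 One update

Put

$$\Omega=(1-\hat\Delta)^{1/2},\qquad J=\varphi(-\epsilon^2\hat\Delta),\qquad \|f\|_{H^i}=\|\Omega^if\|_{L^2}.$$

Since $\varphi'(z)=-e^{-z}z^{m-1}/(m-1)!$, the function $\varphi$ decreases from 1 to 0 on $z\ge0$, and $1-\varphi(z)$ is comparable to $\min(1,z^m)$. For leg data $r$ and a field $w$ define

$$\|r\|^2=h^3\sum_e|r_e|^2,\qquad |w|_j=\sum_{i=j}^{3q}\epsilon^i\|\tilde w\|_{H^i}.$$

Note that $\max|r_e|\le h^{-3/2}\|r\|$.

Let $U$ be the exact solution at some time, or the function $\psi$. Let $\mathcal G_0$ be the update computed with the exact RNC and exact coefficients. Write $G$ for its derivative at $S(U)$. Write $\mathcal T'$ and $S'$ for the derivatives of $\mathcal T$ and $S$ at $U$, and $S'_+$ for the derivative of $S$ at $J\mathcal TU$.

**Lemma 1.** *There is a linear map $\mathcal I$ from leg data to distributions on $\Sigma$ such that, in scaled components,*

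$$\|(1+\epsilon\Omega)^{-2}\mathcal Ir\|_{L^2}\le C\|r\|.\tag{12}$$

*Given $\delta>0$, the following hold if $\eta$ is small enough and $h$ is then small enough.*

*(a) The linear map $E(w,r)=G(S'w+r)-S'_+J(\mathcal T'w+\mathcal Ir)$ satisfies*

$$\|E(w,r)\|\le\delta\,(\|r\|+|w|_q).$$

*(b) Let $u=S(U+w)+r$, with $X=\|r\|+|w|_0\le\epsilon^2$. Then $\mathcal G(u)$ is defined and, in the norm $\|\cdot\|$,*

$$\mathcal G(u)=S\big(J(\mathcal TU+\mathcal T'w+\mathcal Ir)\big)+E(w,r)+O_*(\epsilon^{q+1}+\epsilon^{-3/2}X^2).$$

*(c) For this $u$, the scaled components of $P_a-U-w$ and their first four $y$-derivatives are, on $|y|\le1$,*

$$O_*\big(\epsilon^{q+1}+\epsilon^{-3/2}(\|r\|+|w|_q)+\epsilon^{-3}X^2\big).$$

The proof is in the Appendix. All the irregularity of the lattice is contained in $E$, which involves $w$ only through $|w|_q$ and has a small coefficient.

### 4.2 The energy

For a perturbation $w=(\delta g,\delta N,\delta K,\delta Z)$, in unscaled components, put

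$$\|w\|_i^2=\|(\delta g,\delta N)\|_{H^i}^2+\|(\delta K,\delta Z)\|_{H^{i-1}}^2,\qquad\langle w\rangle_j=\sum_{i=j}^{3q+1}\epsilon^i\|w\|_i .$$

Then $|w|_j\le C\langle w\rangle_j$. Interpolation gives $|w|_0\le C(\|w\|_4+\langle w\rangle_q)$.

Let $\Phi_n$ carry solutions of the linearisation of (3) about $U$ from $t_n$ to $t_{n+1}$. Section A.5 provides a positive definite pseudodifferential operator $M(t)$ of order zero. The associated energies

$$M_i(t;w)=(M(t)Y,Y)_{L^2},\qquad Y=\Omega^i(\delta g,\delta N,\Omega^{-1}\delta K,\Omega^{-1}\delta Z),$$

are comparable to $\|w\|_i^2$. Along linearised solutions they obey $|dM_i/dt|\le CM_i$, so that

$$M_i(t_{n+1};\Phi_nw)\le(1+C\epsilon)\,M_i(t_n;w).\tag{13}$$

Put $s=m+4$, so that $q=s+m$ and $2s=q+4$. Define

$$\mathcal E_n(w)=\epsilon^9M_4(t_n;w)+\epsilon^{2s}M_s(t_n;w).$$

**Lemma 2.** *If $w^+=J\Phi_nw+f$, then*

$$\mathcal E_{n+1}(w^+)+c\,\langle w^+\rangle_q^2\le(1+C\epsilon)\,\mathcal E_n(w)+C\langle f\rangle_4^2 .$$

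*Proof.* Let $B=(1-J^2)^{1/2}$ and $\Omega_0=(-\hat\Delta)^{1/2}$. The operator $\Omega_0$ is pseudodifferential of order one with scalar principal symbol [8], so $[M,\Omega_0]$ is bounded on $L^2$. Duhamel's formula gives $\|[M,e^{i\lambda\Omega_0}]\|\le C|\lambda|$. By Fourier inversion, $\|[M,F(\epsilon\Omega_0)]\|\le C\epsilon$ for any fixed Schwartz function $F$.

Both $J$ and $1-B$ have this form. For $B$ this is because $(1-\varphi(z^2)^2)^{1/2}$ is $z^m$ times a smooth positive function on $z\ge0$, and tends rapidly to 1. Inserting $1=J^2+B^2$ and commuting, we find at any fixed time

$$M_i(Jv)+M_i(Bv)\le(1+C\epsilon)M_i(v).\tag{14}$$

For $q\le i\le3q+1$ we have $i-s\ge m$. Hence $(\epsilon\Omega)^{i-s}J\le C(B+\epsilon^m)$ as functions of $\hat\Delta$, and so

$$\langle Jv\rangle_q\le C\epsilon^s(\|Bv\|_s+\epsilon^m\|v\|_s).$$

With (14) this gives

$$\epsilon^{2s}M_s(Jv)+c\,\langle Jv\rangle_q^2\le(1+C\epsilon)\,\epsilon^{2s}M_s(v).\tag{15}$$

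Now take $v=\Phi_nw$ and add $f$ to $Jv$. Since $M$ is bounded on $H^m$, the cross term in $\epsilon^{2s}M_s(Jv+f)$ is at most

$$C\,\epsilon^q\|Jv\|_q\;\epsilon^4\|f\|_4\le\tfrac c2\langle Jv\rangle_q^2+C\langle f\rangle_4^2 .$$

Also $\epsilon^{2s}M_s(f)\le C\langle f\rangle_4^2$ and $\langle w^+\rangle_q\le\langle Jv\rangle_q+\langle f\rangle_4$. For the lower energy, Young's inequality gives

$$\epsilon^9M_4(Jv+f)\le(1+\epsilon)\,\epsilon^9M_4(Jv)+C\epsilon^8\|f\|_4^2 .$$

Adding these bounds and using (13)–(15) proves the lemma, with a smaller $c$. ∎

### 4.3 Convergence of the evolution

We now prove Theorem 2. Write $U^n=U(t_n)$. Starting from $w^0=0$, define $r^n$ and $w^{n+1}$ in turn by

$$u^n=S(U^n+w^n)+r^n,\qquad U^{n+1}+w^{n+1}=J(\mathcal TU^n+\mathcal T'w^n+\mathcal Ir^n).$$

Then $w^{n+1}=J\Phi_nw^n+f^n$, where

$$f^n=J(\mathcal T'-\Phi_n)w^n+J\mathcal Ir^n+(J\mathcal TU^n-U^{n+1}).$$

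We estimate the three terms separately.

- The field $\mathcal T'w$ is the Taylor polynomial in time, of degree $p$, of the linearised solution with data $w$. Each time derivative costs one index in $\|\cdot\|_i$. Thus $\|(\mathcal T'-\Phi_n)w\|_4\le C\Delta t^{p+1}\|w\|_q$. Since $\langle Jv\rangle_4\le C\epsilon^4\|v\|_4$, the first term contributes at most $C\tau\langle w^n\rangle_q$ to $\langle f^n\rangle_4$.
- By (12), the second contributes at most $C\|r^n\|$.
- The third is $O(\epsilon^{p+1})$ in every Sobolev norm, because $U$ is smooth. It contributes at most $C\epsilon^q$.

Lemma 2 therefore gives

$$\mathcal E_{n+1}(w^{n+1})+c\langle w^{n+1}\rangle_q^2\le(1+C\epsilon)\mathcal E_n(w^n)+C_1\big(\tau^2\langle w^n\rangle_q^2+\|r^n\|^2+\epsilon^{2q}\big).\tag{16}$$

Suppose that, up to step $n$,

$$X_n=\|r^n\|+|w^n|_0\le\epsilon^{p-1/8}.\tag{17}$$

This is true for $n=0$. By Lemma 1(b) the next update exists. The remainder there, together with any added error, is $O_*(\epsilon^{q+1}+\epsilon^{2p-7/4})$. As $p\ge7$, this is at most $\epsilon^q$ for small $h$. So

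$$\|r^{n+1}\|^2\le C_2\delta^2\big(\|r^n\|^2+\langle w^n\rangle_q^2\big)+3\epsilon^{2q}.\tag{18}$$

The constants $c,C_1,C_2$ do not depend on $b,\mu,\tau$. We can therefore choose $\delta$, and then $\eta_0$, so that Lemma 1 applies and

$$2C_2\delta^2\le1,\qquad C_1(\tau^2+2C_2\delta^2)\le c .$$

Put $Q_n=\mathcal E_n(w^n)+c\langle w^n\rangle_q^2+2C_1\|r^n\|^2$. Adding $2C_1$ times (18) to (16) gives

$$Q_{n+1}\le(1+C\epsilon)Q_n+C\epsilon^{2q}.$$

There are at most $t_*/(\tau\epsilon)$ steps, and $Q_0=O_*(\epsilon^{2q+2})$. Hence $Q_{n+1}\le C_*\epsilon^{2q-1}$, with $C_*$ independent of $n$. Since $2q-1=2p+9$, it follows that

$$\|w^{n+1}\|_4\le C_*\epsilon^p,\qquad\langle w^{n+1}\rangle_q+\|r^{n+1}\|\le C_*\epsilon^{q-1/2}.\tag{19}$$

In particular $X_{n+1}\le C_*\epsilon^p$, which implies (17) at step $n+1$ for small $h$. By induction, (19) holds up to time $t_*$.

By Sobolev embedding, the $g,N$ parts of $w^n$ are $O_*(\epsilon^p)$ in $C^2$, and the $K,Z$ parts are $O_*(\epsilon^p)$ in $C^1$. Also $\max|r^n_e|=O_*(\epsilon^{p+3})$. A uniform change $O_*(\epsilon^p)$ in the metric changes every distance by a relative amount $O_*(\epsilon^p)$, which proves item 1.

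By Lemma 1(c), the scaled fit differs from $U^n+w^n$ by $O_*(\epsilon^{p+3})$. Returning the quantities in item 2 to physical units costs at most $\epsilon^{-2}$. This proves item 2. ∎

### 4.4 Convergence of the initial data

We turn to Theorem 3. Here $\mathcal T\psi=\psi$ and $\mathcal T'=1+\tau\epsilon^2(\hat\Delta-V)$, where

$$V=\tfrac18\hat R+\tfrac78|A|^2\psi^{-8}+\tfrac5{12}\kappa^2\psi^4 .$$

By (10), $(V-\hat\Delta)\psi=|A|^2\psi^{-7}+\kappa^2\psi^5/3$. Pairing this with the positive lowest eigenfunction shows that $V-\hat\Delta$ is positive definite.

Given $r$, we first solve $\psi+w=J(\psi+\mathcal T'w+\mathcal Ir)$ for $w$. With $\Lambda=1-J+\tau\epsilon^2J\Omega^2$, this reads

$$w-\tau\epsilon^2\Lambda^{-1}J(1-V)w=\Lambda^{-1}\big(J\mathcal Ir-(1-J)\psi\big).\tag{20}$$

Now $\Omega^{-2}-\tau\epsilon^2\Lambda^{-1}J=\Omega^{-2}\Lambda^{-1}(1-J)$. This lies between 0 and $\Omega^{-2}$, and tends to zero on each eigenspace as $h\to0$. It therefore tends to zero in operator norm on each $H^i$. The operator on the left of (20) thus tends to $\Omega^{-2}(V-\hat\Delta)$, and its inverse is bounded by $C$ for small $h$.

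As functions of $\hat\Delta$, for small $h$,

$$\Lambda\ge c\min\big(1,(\epsilon\Omega)^{2m}\big),\qquad\Lambda\ge c\tau\min\big(1,(\epsilon\Omega)^2\big),\qquad\Lambda^{-1}(1-J)\le C_*(\epsilon\Omega)^{p-1}.$$

Combining these with (12) gives

$$|w|_q\le C\|r\|+C_*\epsilon^{q+p-1},\qquad\|w\|_{H^i}\le C_*(\epsilon^{-i}\|r\|+\epsilon^{p-1})\quad(2\le i\le3q).\tag{21}$$

Let $\|r\|\le\epsilon^q$ and $u=S(\psi+w)+r$. Then $X=O_*(\epsilon^{p-1})$. Lemma 1 gives $\mathcal G(u)=S(\psi+w)+r^+$, with

$$\|r^+\|\le C\delta\|r\|+C_*(\epsilon^{q+1}+\epsilon^{2p-7/2}).$$

Choose $C\delta\le1/2$. As $p\ge9$, the continuous map $r\mapsto r^+$ preserves the ball $\|r\|\le\epsilon^q$ for small $h$. Brouwer's theorem gives a fixed point, and the corresponding $u$ solves $u=\mathcal G(u)$.

By (21), $\|w\|_{H^6}=O_*(\epsilon^{p-1})$. By Lemma 1(c), $P_a-\psi-w=O_*(\epsilon^{p+3})$ with four $y$-derivatives. These give the stated errors.

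For uniqueness, let $\mathcal Wr$ be the part of $w$ which is linear in $r$. The definition of $E$ gives

$$(1-G)(r+S\mathcal Wr)=r-E(\mathcal Wr,r).$$

The last term has norm at most $\|r\|/2$. So the matrix $1-G$ is invertible, and (21) bounds its inverse by $C_*\epsilon^{-2}$. On the convex set $\max|u-S(\psi)|\le\epsilon^3$, the derivative of $\mathcal G$ is $G+O_*(\epsilon^3)$, by section A.1. Two solutions in this set satisfy $\|u-u'\|\le C_*\epsilon\|u-u'\|$, and so coincide for small $h$. ∎

## 5 The Regge calculus and other methods

Our metric data are those of the Regge calculus [9]. For a given smooth metric, Cheeger, Müller and Schrader [10] proved that the Regge scalar curvature converges as a measure. Gopalakrishnan, Neunteufel, Schöberl and Wardetzky [11] treated the full Riemann tensor. They obtained errors $O(h^{k+1})$ in $H^{-2}$ from piecewise polynomial metrics of degree $k$. In three dimensions they require $k\ge1$, and hence more data than the leg lengths. Gawlik and Neunteufel [12] have a corresponding result for the Einstein tensor. Theorem 1 uses the leg lengths alone and gives pointwise convergence at any order. The price is a wide cell.

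Those results concern a metric which is already known. For solutions of discrete field equations, the closest results we know are the following.

| Work | Problem | What is shown |
|---|---|---|
| Brewin [1–4] | Smooth lattices | Numerical convergence in examples |
| Brewin and Gentle [13] | Regge calculus | Numerical convergence in an example |
| Calabrese, Hinder and Husa [14] | Linearised Einstein equations on Cartesian grids | Stability and convergence |
| Dwivedi and Rupp [15] | Spherically symmetric Einstein–scalar system | Error estimates |
| Gao, Gawlik and Li [16] | Two dimensional Ricci flow with Regge elements | Error estimates |
| Holst [17] | Constraint equations by finite elements | Error estimates |

We know of no earlier convergence proof for the nonlinear Einstein evolution, without symmetry, in terms of leg lengths or on irregular triangulations. On periodic Cartesian grids the position is different, since Strang's theorem [18] reduces convergence for smooth solutions of nonlinear hyperbolic systems to linear stability. Convergent methods for the constraints are also known, and what Theorem 3 adds is the pointwise recovery of the curvature from leg data.

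Several of our ingredients are borrowed.

- The RNC cells are due to Brewin [1], who also mentions least squares and higher order terms as possible treatments of the surplus equations.
- The fit is a form of moving least squares [19], and is related to patch recovery for finite elements [20].
- Gaussian kernels with vanishing moments, such as that of (8), are studied in [21].
- The time step is of Lax–Wendroff type, and stabilisation by high order dissipation goes back to Kreiss [22].
- Dissipation on scattered nodes is used in [23], and oversampling is analysed for linear scalar equations in [24].
- Our control of the nonlinear terms by high order consistency follows [18]. Lemma 2 is modelled on parabolic maximal regularity.

The step we believe to be new is the pairing of Lemmas 1 and 2. It gives stability on an irregular lattice with cells of bounded size and no loss of order.

## 6 Discussion

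The smooth lattice method, in the form given here, is a convergent discretisation of the vacuum Einstein equations of any desired order. The theorems are asymptotic, and we report no computations. We have not estimated $\eta_0$. The polynomial degree is at least 12, and the cells required by the proof may be too large for practical use. The restriction $p\ge7$ comes from the treatment of the nonlinear terms, so lower orders may well converge too.

The bound $C_*$ grows with $t_*$, so nothing is claimed about long time stability at a fixed spacing. We have also assumed closed slices and legs of comparable length. This admits the Schwarzschild interior with its Killing coordinate made periodic, but not the asymptotically flat slice of [1]. Outer boundaries and graded lattices would need further estimates.

Finally, our cells keep the normal coordinates of the initial metric. Whether a scheme which recomputes them at every step can be made stable remains open.

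## Appendix

Sections A.1–A.4 prove Lemma 1. In them we use the coordinates $y$ of a cell and scaled components, dropping the tildes. Since $h$ is chosen last, any factor $O_*(\epsilon)$ may be taken to be smaller than $\eta$. The size $|P|$ of a polynomial is the norm of its coefficients.

### A.1 Scaled coordinates

*Sampling.* Let $[f]_a$ be the supremum of $e^{-|y|}|f(y)|$ over $|y|\le b/\sigma+1$. By shape regularity, $\mu^{-3}\sum_ae^{-2d(a,x)/\epsilon}\le C$ for all $x\in\Sigma$. Sobolev's inequality on unit balls then gives

$$\Big(h^3\sum_a[\partial_y^iw]_a^2\Big)^{1/2}\le C\sum_{l=i}^{i+2}\epsilon^l\|w\|_{H^l}.\tag{22}$$

Define

$$\mathcal Ir=\sum_T\operatorname{vol}(T)\,(I_Tr)\,\delta_{a_T},$$

where $\delta_{a_T}$ is a point mass, and $\operatorname{vol}(T)$ and $I_T$ are computed in the exact RNC $x$ at $a_T$. Then (12) follows by duality from (22) with $i=0$.

*Leg data.* Magnify a leg by $\mu$, so that it has length of order one. For a constant metric, the linearised geodesic problem is $d^2/d\lambda^2$ with fixed ends, which is invertible. By the implicit function theorem, $S_e$ is a $C^2$ function of the end points and of the field in $C^4$, near constant fields. The bounds do not depend on $\mu$.

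At a constant field with $K=Z=0$, moving the curve does not change (4) to first order. The derivative of $S_e$ there is the integral (4) along the straight leg, which we call $S^0_e$. On a cell, $U$ and $J\mathcal TU$ are within $O_*(\epsilon)$ of such a constant in every $C^j$. Hence $S'$ and $S'_+$ equal $S^0+O_*(\epsilon)$ as maps on $C^4$. Since $I_TS^0$ reproduces constants,

$$|I_TS^0f-f(y_T)|\le C\mu^{-1}\sup_T|\partial_y f|.\tag{23}$$

*The fit.* For a fixed polynomial $F$, the Riemann sum $\sum|T|e^{-|y_T|^2/4}F(y_T)$ differs from the integral over $\mathbb R^3$ by $O(\mu^{-1}+e^{-b})$. So the Gram matrix of (5) is uniformly invertible for small $\eta$, and

$$|\Pi f|\le C\sum_T|T|\,e^{-|y_T|^2/8}|f_T|.\tag{24}$$

By Schur's test, $h^3\sum_a|\Pi Ir|^2\le C\|r\|^2$.

The map $P\mapsto\Pi IS(P)$ fixes constants. By (23) and (24), its derivative at the constants just described is $1+O(\eta)$. The iteration for (6) is therefore a contraction on a neighbourhood of them whose size is independent of $h$.

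Let $P_*$ be the fit to $S(U)$ in the exact RNC. The Taylor polynomial of $U$ of degree $q$ satisfies (6) up to $O_*(\epsilon^{q+1})$. Thus, in each $C^j$ on the cell,

$$P_*-U=O_*(\epsilon^{q+1}).\tag{25}$$

The linearised fit at the data $S'w+r$ is

$$\dot P=\big(\Pi IS'(P_*)\big)^{-1}\Pi I(S'w+r),\tag{26}$$

and the inverse here is $1+O(\eta)$.

*The update.* Equations (3) keep their form in the variables $y$, $t/\epsilon$ and the scaled components. So $\mathcal T$ is the identity plus $\tau$ times a smooth differential expression with bounded coefficients. Globally, $\mathcal T'-1$ is $\tau$ times a polynomial in $\epsilon\hat\nabla$ of degree at most $p+1$, with uniformly smooth coefficients. Both statements also hold for (11). The operators $\mathcal T$ and $D$ are covariant, so their actions in different cells agree.

The fit and the update are thus $C^2$ functions of the data, the vertex coordinates and the coefficients. Their bounds are $C_*$, on a neighbourhood independent of $h$. Theorem 1, and (25) applied to $A$, show that the computed coordinates and coefficients have scaled errors $O_*(\epsilon^{q+1})$. Hence $\mathcal G$ differs from $\mathcal G_0$ by $O_*(\epsilon^{q+1})$, as do their first derivatives and their fits. It is enough to treat $\mathcal G_0$.

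### A.2 Rough perturbations

We claim that

$$\|E(w,r)\|\le C\eta\,(\|r\|+|w|_0).\tag{27}$$

Write $\approx$ between quantities attached to vertices, or to legs, when their difference obeys this bound in the discrete $L^2$ norm.

The kernel of $\varphi(-\Delta)$ on $\mathbb R^3$ is

$$\zeta(y)=\sum_{j<m}\frac{(-\Delta)^j}{j!}\,\frac{e^{-|y|^2/4}}{(4\pi)^{3/2}}.$$

It is $e^{-|y|^2/4}$ times a polynomial of degree $2m-2\le q$. Put

$$f_T=w(y_T)+I_Tr,\qquad F_a=\sum_{T\,\in\,\text{cell}}|T|\,\zeta(y_T)f_T .$$

We show that, on a leg starting at $a$, both terms of $E$ are $\approx S^0_eF_a$.

For the first term, (22)–(24) and (26) give $\dot P\approx\Pi f$. On polynomials, $\mathcal T'(P_*)=1+O(\tau)$ and $D=\varphi(-\Delta_y)+O_*(\epsilon)$. The leg has length at most $\mu^{-1}$. So the first term is $\approx S^0_e$ applied to the constant

$$\big(\varphi(-\Delta_y)\Pi f\big)(0)=\int_{\mathbb R^3}\zeta\,\Pi f\,dy\approx\sum_T|T|\,\zeta(y_T)\,(\Pi f)(y_T)=F_a .$$

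The last equality is exact. It follows from the normal equations of (5), because $\zeta$ is the weight times a polynomial of degree at most $q$.

For the second term, (12), (22) and $\mathcal T'=1+O(\tau)$ show that it is $\approx S_e^0$ applied to the constant $J(w+\mathcal Ir)(a)$.

We now use the heat kernel expansion [25, Theorem 2.30]. Near the diagonal, the kernel of $e^{t\hat\Delta}$ is asymptotic to $(4\pi t)^{-3/2}e^{-d^2/4t}\sum t^j\Theta_j$. Here $d$ is the distance, the $\Theta_j$ are smooth, and $\Theta_0$ is parallel transport times $1+O(d^2)$. Away from the diagonal the kernel is $O(t^\infty)$. These statements may be differentiated in $t$.

Since $J=\sum_{j<m}\frac{(-t)^j}{j!}\partial_t^je^{t\hat\Delta}$ at $t=\epsilon^2$, the kernel of $J$ is $\epsilon^{-3}\zeta(d/\epsilon)$ times parallel transport, up to

$$O\big(\epsilon^{-2}e^{-d^2/8\epsilon^2}+\epsilon\big).$$

By Schur's test this error has norm $O(\epsilon)$, and the part of the main term outside the cell has norm $O(e^{-b})$. Inside the cell, parallel transport and the volume element are $1+O_*(\epsilon)$. Changing from the RNC at $a_T$ to those at $a$ alters $\operatorname{vol}(T)$ and $I_T$ by relative amounts $O_*(\epsilon)$. Finally, by (22), replacing $\int\zeta w\,dy$ by its Riemann sum costs at most $C\mu^{-1}|w|_0$. Hence $J(w+\mathcal Ir)(a)\approx F_a$, which proves (27).

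### A.3 Smooth perturbations

We next claim that

$$\|E(w,0)\|\le C|w|_{q+1}+C_*\epsilon\,|w|_q.\tag{28}$$

Let $w_q$ be the Taylor polynomial of $w$ at $a$, of degree $q$. From (26) with $r=0$,

$$\dot P-w_q=\big(\Pi IS'(P_*)\big)^{-1}\,\Pi I\big(S'(w-w_q)+(S'-S'(P_*))w_q\big).$$

By Taylor's theorem, $w-w_q$ and its first four derivatives are at most $C(1+|y|)^{q+1}e^{|y|}[\partial_y^{q+1}w]_a$. The Gaussian in (24) absorbs this growth, uniformly in $b$. By (25), $S'-S'(P_*)=O_*(\epsilon^{q+1})$. Therefore

$$\|\dot P-w\|_{C^{2q}(|y|\le1)}\le C\sum_{i=q+1}^{2q}[\partial_y^iw]_a+C_*\epsilon^{q+1}\sum_{i=0}^{2q}[\partial_y^iw]_a .\tag{29}$$

For $z\ge0$ we have $|\varphi(z)-\varphi_q(z)|\le Cz^{q/2+1}$, so that

$$\|(D-J)f\|_{H^i}\le C\epsilon^{q+2}\|f\|_{H^{i+q+2}}.\tag{30}$$

With (25), this gives $D\mathcal TP_*=J\mathcal TU+O_*(\epsilon^{q+1})$ in $C^4(|y|\le1)$.

By the chain rule, $(GS'w)_e=S_e'(D\mathcal TP_*)\,D\,\mathcal T'(P_*)\dot P$. This involves at most $4+q+p+1=2q$ derivatives of $\dot P$. It therefore differs from $(S'_+D\mathcal T'w)_e$ by at most a bound of the form (29).

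Summing over the vertices with (22), that difference has norm at most $C|w|_{q+1}+C_*\epsilon^{q+1}|w|_0$. By (22) and (30), $\|S'_+(D-J)\mathcal T'w\|\le C|w|_{q+1}$. Since $\epsilon^q|w|_0\le C|w|_q$, we obtain (28).

### A.4 Completion of Lemma 1

Put $\rho=\eta^{1/(q+1)}$. Split $w=w_<+w_>$ spectrally, according to whether $\epsilon\Omega\le\rho$ or $\epsilon\Omega>\rho$. Then

$$|w_<|_{q+1}\le C\rho\,|w|_q,\qquad|w_>|_0\le C\rho^{-q}|w|_q .$$

Apply (28) to $w_<$ and (27) to $(w_>,r)$. The result is

$$\|E(w,r)\|\le(C\rho+C_*\epsilon)(\|r\|+|w|_q),$$

which proves (a).

For (b), section A.3 gives $\mathcal G_0(S(U))=S(J\mathcal TU)+O_*(\epsilon^{q+1})$. By (12) and (22), the local $C^4$ norms of $w$ and of $J(\mathcal T'w+\mathcal Ir)$ are $O_*(X)$ in the discrete $L^2$ norm. So is $r$. All three are therefore $O_*(\epsilon^{-3/2}X)$ at each point, which tends to zero.

Now expand $S(U+w)$, $\mathcal G_0(u)$ and $S(J(\mathcal TU+\mathcal T'w+\mathcal Ir))$ to first order. The linear terms leave $E(w,r)$. Each map is local with bounded second derivatives, so the remainders have norm $O_*(\epsilon^{-3/2}X\cdot X)$. This proves (b).

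For (c), the same expansion gives $P_a=P_*+\dot P+O_*(\epsilon^{-3}X^2)$. Use (25) for $P_*$, (29) for the part of $\dot P$ due to $w$, and (24) for the part due to $r$. Passing from the discrete $L^2$ norm to the maximum costs $C_*\epsilon^{-3/2}$. ∎

### A.5 The symmetriser

Linearise (3), giving $\delta g$ and $\delta N$ one more derivative than $\delta K$ and $\delta Z$. The variable $Y$ of section 4.2 then obeys a first order pseudodifferential system, whose principal symbol does not depend on the Sobolev index.

For a covector $\xi\neq0$, put

$$\omega=\xi/|\xi|,\qquad\alpha=\mathrm i|\xi|\,\delta g,\qquad\nu=\mathrm i|\xi|\,\delta N/N,\qquad W=\alpha\cdot\omega-(\tfrac12\operatorname{tr}\alpha+\nu)\,\omega+2\,\delta Z,$$

with norms and traces taken in $g$. Let $\alpha'=\alpha-\omega\otimes W-W\otimes\omega$, and let a dot denote $(\mathrm iN|\xi|)^{-1}\partial_t$. The principal part is

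$$\dot\alpha=-2\,\delta K,\qquad\dot\nu=-\operatorname{tr}\delta K,\qquad\dot{\delta K}=-\tfrac12\alpha',\qquad\dot{\delta Z}=\delta K\cdot\omega-(\operatorname{tr}\delta K)\,\omega .$$

It follows that $W$ and $\nu-\frac12\operatorname{tr}\alpha$ are constant, and that $\dot\alpha'=-2\,\delta K$. So the principal part conserves

$$|\alpha'|^2+4|\delta K|^2+|W|^2+|\nu-\tfrac12\operatorname{tr}\alpha|^2 .$$

These four quantities determine $\alpha,\nu,\delta K$ and $\delta Z$, so the form is positive definite. It defines a smooth Hermitian symbol of degree zero for $Y$.

Let $M(t)$ be a self-adjoint operator with this principal symbol, smooth in $t$. By Gårding's inequality, it becomes positive definite on adding a multiple of $\Omega^{-1}$. The terms of order one in $d(MY,Y)/dt$ cancel, and operators of order zero are bounded on $L^2$ [8]. Hence $|dM_i/dt|\le CM_i$, as required for (13).
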